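\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{assumption}[equation]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\w}{\boldsymbol{\omega}}
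\newcommand{\bell}{\boldsymbol{\ell}}
\newcommand{\beps}{\boldsymbol{\varepsilon}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\bPhi}{\boldsymbol{\Phi}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\px}{{p(\cdot)}}
\newcommand{\qx}{{p'(\cdot)}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\skw}{\mathrm{skew}}
\newcommand{\HE}{H^{1,\px}_0(\Omega;|\bE|^2)}
\newcommand{\weakto}{\rightharpoonup}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Micropolar electrorheological flows without Lipschitz truncation]
{Steady micropolar electrorheological flows: an existence proof without Lipschitz truncation}
\author{Claude}
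\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaltenbach and R\r{u}\v{z}i\v{c}ka proved that the steady equations of a micropolar electrorheological fluid have weak solutions if the shear exponent is $\log$--H\"older continuous and $p^->\frac{2d}{d+2}$, with no Muckenhoupt condition on the electric field. We give a short proof of their theorem. The test functions are obtained by cutting off the gradients pointwise and inserting the result into a localized Biot--Savart formula. This replaces both the Lipschitz truncation and the Bogovskii correction. The only input from harmonic analysis is the Calder\'on--Zygmund estimate for the Newton potential, which also gives Korn's inequality.
\end{abstract}

\keywords{Existence of solutions, micropolar electrorheological fluids, variable exponents, weighted spaces, Newton potential}
\subjclass[2020]{35Q35, 35J92, 46E35}

\maketitle

\section{Introduction}

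Let $\Omega\subseteq\R^d$, $d\ge2$, be a bounded domain. The subject of this paper is the boundary value problem\footnote{The micro-rotation takes values in $\R^m$, and $\beps:\R^m\to\R^{d\times d}_{\skw}$ is an injective linear map with adjoint $\beps^*$. In the physical case, $d=m=3$ and $(\beps\w)_{ij}=\varepsilon_{ijk}\omega_k$ with the Levi-Civita symbol. For other $d$, injectivity is the property of this tensor which allows one to estimate $\w$ by $\bR$ and $\nabla\bv$, here as in \cite{KR}.}
\begin{equation}\label{eq:system}
\begin{aligned}
-\Div\bS+\Div(\bv\otimes\bv)+\nabla\pi&=\ff&&\text{in }\Omega,\\
\Div\bv&=0&&\text{in }\Omega,\\
-\Div\bN+\Div(\w\otimes\bv)&=\bell-\beps^*\bS^{\skw}&&\text{in }\Omega,\\
\bv=\mathbf 0,\quad\w&=\mathbf 0&&\text{on }\partial\Omega
\end{aligned}
\end{equation}
for the velocity $\bv$, the micro-rotation $\w$ and the pressure $\pi$ of a micropolar electrorheological fluid (cf.~\cite{ER}, \cite{Ru}). The force $\ff$, the couple force $\bell$ and the electric field $\bE$ are given. The extra stress $\bS$ depends on $\bE$ and on
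\[
\bD\bv:=(\nabla\bv)^{\sym},\qquad \bR(\bv,\w):=(\nabla\bv)^{\skw}+\beps\w,
\]
and the couple stress $\bN$ depends on $\bE$ and $\nabla\w$. A simple case to keep in mind is
\begin{align*}
\bS&=(1+|\bE|^2)(1+|\bD|)^{p-2}\bD+|\bE|^2(1+|\bR|)^{p-2}\bR,\\
\bN&=|\bE|^2(1+|\nabla\w|)^{p-2}\nabla\w,
\end{align*}
with a shear exponent $p=\hat p\circ|\bE|^2$. The equation for $\w$ degenerates at the zeros of $\bE$.

For constant $p$, Ettwein, R\r{u}\v{z}i\v{c}ka and Weber \cite{ERW} constructed weak solutions under restrictions on either $p$ or $\bE$. Kaltenbach and R\r{u}\v{z}i\v{c}ka \cite{KR} reached the range $p^->\frac{2d}{d+2}$ for $\log$--H\"older continuous exponents, without a Muckenhoupt condition on $|\bE|^2$. In \cite{KR2} they also treated exponents that are not $\log$--H\"older continuous up to the boundary.

For small $p$, the convective terms prevent the use of the solution as a test function, and the main task is to identify the weak limits of the stresses. Both \cite{KR} and \cite{KR2} do this by the Lipschitz truncation method of \cite{FMS}, \cite{DMS}. One truncates $\bv$ and $\w$ separately, restores the divergence constraint with the Bogovskii operator, and estimates the errors on the two exceptional sets and their complements. The solenoidal truncations of \cite{BDF}, \cite{BDS}, \cite{Sch} make the correction of the divergence unnecessary, at the price of a more elaborate construction. The solenoidal div--curl lemma of \cite{BBS} is itself proved with such a truncation.

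We prove the main theorem of \cite{KR}, for constant and variable exponents at once, without any Lipschitz truncation (Theorem~\ref{thm:main}). The test functions need not be Lipschitz continuous, and they need not coincide with the given functions anywhere. It suffices that their gradients are bounded in $L^s$ for one large $s$ and are close in $L^\px$ to the \emph{pointwise} truncations of the given gradients. A linear formula produces such functions. For the velocity it reads
\[
\bphi=\Div\big(\tau\,\Delta^{-1}(\bM-\bM^\top)\big),
\]
where $\bM$ is the truncated gradient and $\tau$ is a cut-off function. This field is solenoidal and compactly supported for every $\bM$. Its error is controlled by the elementary Lemma~\ref{lem:trunc}, and one identity, \eqref{eq:key}, then gives the weak stability of the stresses. We quote only textbook results. The deepest is the linear estimate for $\Delta^{-1}$ in Theorem~\ref{thm:CZ}. It belongs to the Calder\'on--Zygmund theory of \cite{DR}, on which the Korn and Bogovskii estimates used in \cite{KR} already rest.

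Several ideas are borrowed. Truncating pointwise and then restoring a differential constraint by a singular integral is the method behind the decomposition lemma of Fonseca and M\"uller \cite[Lem.~2.15]{FM}; see also \cite{FMP}, \cite{Kr}. Lemma~\ref{lem:trunc} is an operator version of that argument. Related reductions to equi-integrable sequences occur in variational treatments of non-Newtonian fluids, e.g., in \cite{LSS}, \cite{SX}. Modifying a vector potential in order to stay solenoidal is a classical device, used for instance in \cite{BDS}. From \cite{KR} we keep the localization to balls on which $\bE\ne\mathbf 0$ and the multiplication of $\w$ by a power of $|\bE|$. The contribution of this paper is to combine these ideas into a direct proof.

\smallskip
\textit{Plan of the paper:} Section~\ref{sec:prelim} fixes the notation, states the quoted results and proves the truncation lemma. Section~\ref{sec:E} deals with the weight $|\bE|^2$. Section~\ref{sec:stab} contains the hypotheses on the stresses and their weak stability. The existence theorem is stated and proved in Section~\ref{sec:main}.

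\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and function spaces}

We write $(\nabla\bu)_{ij}=\partial_ju_i$ and $(\bu\otimes\bv)_{ij}=u_iv_j$, and $\Div$ acts on the rows of a matrix. The bracket $\langle\cdot,\cdot\rangle$ stands for the integral of a scalar product or for a duality pairing. Constants $c$ may change from line to line, but never depend on the indices $n,j,k$. For $t\in(1,\infty)$, let $t':=\frac t{t-1}$, and let $t^*:=\frac{dt}{d-t}$ if $t<d$ and $t^*:=\infty$ otherwise.

Let $O\subseteq\R^d$ be bounded and open. An \emph{exponent} is a measurable function $p$ on $O$ whose essential infimum $p^-$ and essential supremum $p^+$ satisfy $1<p^-\le p^+<\infty$. We write $p\in\mathcal P^{\log}(O)$ if, in addition,
\[
|p(x)-p(y)|\le\frac{c}{\log(e+1/|x-y|)}\qquad\text{for all }x\neq y\text{ in }O.
\]
For a bounded weight $\sigma$, positive a.e., $L^\px(O;\sigma)$ is the space defined by
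\[
\rho_{\px,\sigma}(u):=\int_O|u|^{p(x)}\sigma\,dx,\qquad
\|u\|_{\px,\sigma}:=\inf\{\lambda>0:\rho_{\px,\sigma}(u/\lambda)\le1\}.
\]
The weight is omitted if $\sigma=1$. We use the following basic facts (cf.~\cite[Ch.~3]{DHHR}). The space $L^\px(O;\sigma)$ is reflexive, contains $L^\px(O)$, and lies between $L^{p^+}(O;\sigma)$ and $L^{p^-}(O;\sigma)$, with continuous embeddings. The dual of $L^\px(O)$ is $L^\qx(O)$. Bounded sets in norm and in modular are the same, and
\begin{equation}\label{eq:modular}
\|u\|_{\px,\sigma}\le\max\big\{\rho_{\px,\sigma}(u)^{1/p^-},\rho_{\px,\sigma}(u)^{1/p^+}\big\}.
\end{equation}

The spaces $W^{1,\px}_0(O)$ and $V_\px(O)$ are the closures in $W^{1,\px}(O)$ of $C_0^\infty(O)$ and of $C^\infty_{0,\Div}(O):=\{\bu\in C_0^\infty(O)^d:\Div\bu=0\}$, respectively. For constant $t\in(1,\infty)$, we set
\[
Y_t(O):=V_t(O)\times W^{1,t}_0(O)^m .
\]
By mollification, $Y_t(O)$ contains every compactly supported pair $(\bphi,\bpsi)\in W^{1,t}(O)$ with $\Div\bphi=0$.

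\subsection{Auxiliary results}

Let $\Gamma$ be the fundamental solution of the Laplacian. For a function $g$ on $O$, we denote its Newton potential by $\Delta^{-1}g:=\Gamma*(\chi_Og)$. Matrix fields are treated entrywise.

\begin{theorem}\label{thm:CZ}
If $p\in\mathcal P^{\log}(O)$, then $\Delta^{-1}:L^\px(O)\to W^{2,\px}(O)$ is bounded, and $\Delta\Delta^{-1}g=g$ in $O$. In particular, this holds for all constant exponents in $(1,\infty)$.
\end{theorem}

\begin{proof}
For constant exponents, see \cite[Lem.~7.12, Thm.~9.9]{GT}. For variable exponents, extend $p$ to $\R^d$ by \cite[Prop.~4.1.7]{DHHR}. The second derivatives are then covered by the boundedness of Calder\'on--Zygmund operators in $L^\px$ (\cite{DR}, \cite[Sec.~6.3]{DHHR}). The lower derivatives are dominated on $O$ by the maximal function of $\chi_Og$, which is bounded in $L^\px$ as well. See also \cite[Sec.~14.1]{DHHR}.
\end{proof}

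Every $u\in C_0^\infty(O)$ satisfies $u=\Div\Delta^{-1}\nabla u$, and every $\bu\in C^\infty_{0,\Div}(O)$ satisfies $\bu=2\Div\Delta^{-1}\bD\bu$. Hence, for $p\in\mathcal P^{\log}(O)$, Theorem~\ref{thm:CZ} gives Poincar\'e's inequality in $W_0^{1,\px}(O)$ and Korn's inequality
\begin{equation}\label{eq:korn}
\|\bu\|_{1,\px}\le c\,\|\bD\bu\|_\px\qquad\text{for all }\bu\in V_\px(O).
\end{equation}

Approximate solutions are provided by a special case of Brezis' theorem on pseudomonotone operators.

\begin{theorem}\label{thm:brezis}
Let $Y$ be a separable, reflexive Banach space. Let $\mathcal T:Y\to Y^*$ be the sum of a bounded, continuous, monotone operator and an operator that maps weakly convergent sequences to strongly convergent ones. If $\langle\mathcal Ty,y\rangle/\|y\|\to\infty$ as $\|y\|\to\infty$, then $\mathcal T$ is surjective.
\end{theorem}

\begin{proof}
See \cite[Prop.~27.6, Thm.~27.A]{Ze}.
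\end{proof}

\subsection{Pointwise truncation}

For a field $\bF:O\to\R^l$ and $j\in\mathbb N$, let
\[
T_j\bF:=\bF\,\chi_{\{|\bF|\le j\}} .
\]

\begin{lemma}\label{lem:trunc}
Let $p$ be an exponent on $O$. Let $\cK$ be a linear operator that is bounded on $L^\px(O)^l$ and on $L^t(O)^l$ for every $t\in(1,\infty)$. Suppose that $(\bF^n)$ is bounded in $L^\px(O)$ and that $\cK\bF^n\to\mathbf 0$ in $L^{p^-}(O)$. Then, after passing to a subsequence,
\[
\lim_{j\to\infty}\limsup_{n\to\infty}\|\cK T_j\bF^n\|_\px=0 .
\]
\end{lemma}

\begin{proof}
Choose the subsequence so that $\mu_j:=\lim_{n}\rho_\px(T_j\bF^n)$ exists for every $j$. The sequence $(\mu_j)$ is non-decreasing and bounded, with limit $\mu$, say. Let $k>j$, where $j$ is so large that $\mu-\mu_j<1$. Put $a:=\cK T_j\bF^n$ and $b:=\cK T_k\bF^n$. We estimate the two terms in the pointwise inequality
\[
|a|\le|a-b|+\min\{|a|,|b|\} .
\]
The modular of $T_k\bF^n-T_j\bF^n$ equals $\rho_\px(T_k\bF^n)-\rho_\px(T_j\bF^n)$, which tends to $\mu_k-\mu_j$. So \eqref{eq:modular} and the boundedness of $\cK$ give
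\[
\limsup_{n\to\infty}\|a-b\|_\px\le c\,(\mu-\mu_j)^{1/p^+}.
\]
For the second term, fix $r\in(1,p^-)$ and set $t:=(p^+-1)r'>1$. Since $\|a\|_t\le c\,j$, H\"older's inequality yields
\[
\big\|\min\{|a|,|b|\}\big\|_\px^{p^+}\le c\int_O|a|^{p^+-1}|b|\,dx\le c\,j^{p^+-1}\|b\|_r .
\]
On the set $\{|\bF^n|>k\}$, we have $|\bF^n|^r\le k^{r-p^-}|\bF^n|^{p(x)}$. Therefore
\[
\|b\|_r\le\|\cK\bF^n\|_r+c\,\|\bF^n-T_k\bF^n\|_r\le\|\cK\bF^n\|_r+c\,k^{1-p^-/r}.
\]
Letting first $n\to\infty$ and then $k\to\infty$, we arrive at
\[
\limsup_{n\to\infty}\|\cK T_j\bF^n\|_\px\le c\,(\mu-\mu_j)^{1/p^+},
\]
and the right-hand side tends to zero as $j\to\infty$.
\end{proof}

\section{The electric field $\bE$}\label{sec:E}

In the model, $\bE$ is determined beforehand by the equations $\Div\bE=0$ and $\curl\bE=\mathbf 0$ with a prescribed normal trace. Its components are thus harmonic, so a non-trivial field vanishes only on a null set. As in \cite{KR}, we retain just the following properties.

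\begin{assumption}\label{ass:E}
The field $\bE$ belongs to $C^\infty(\Omega)\cap L^\infty(\Omega)$, and the open set $\Omega_0:=\{x\in\Omega:\bE(x)\neq\mathbf 0\}$ satisfies $|\Omega\setminus\Omega_0|=0$.
\end{assumption}

For an exponent $p$ on $\Omega$, the space $\HE$ is the completion of $C_0^\infty(\Omega)^m$ in the norm
\[
\|\bpsi\|_{1,\px,|\bE|^2}:=\|\bpsi\|_{\px,|\bE|^2}+\|\nabla\bpsi\|_{\px,|\bE|^2}.
\]
We realize it as the closure of the set of pairs $(\bpsi,\nabla\bpsi)$ in $L^\px(\Omega;|\bE|^2)$. In particular, it is reflexive. On each ball $B\subset\subset\Omega_0$, the weight lies between two positive constants. Hence the second entry of a pair in this closure is the weak gradient of the first on $\Omega_0$, and this determines it a.e.\ in $\Omega$. We write $\w$ and $\nabla\w$ for the two entries; the latter is called $\hat\nabla\w$ in \cite{KR}. For the same reason, restriction to $B$ is a bounded map from $\HE$ to $W^{1,\px}(B)$.

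Near the zeros of $\bE$, we use the following form of \cite[Thm.~3.3]{KR}.

\begin{lemma}\label{lem:compact}
Let Assumption~\ref{ass:E} hold, and let $\alpha\ge1+\frac2{p^-}$ and $1\le q<(p^-)^*$. If $\w^n\weakto\w$ in $\HE$, then $|\bE|^\alpha\w^n\to|\bE|^\alpha\w$ in $L^q_{\mathrm{loc}}(\Omega)$.
\end{lemma}

\begin{proof}
Fix $\eta\in C_0^\infty(\Omega)$. Since $\alpha-1\ge\frac2{p^-}$, the function $|\bE|^\alpha$ is of class $C^1$, and
\[
\big|\nabla(\eta|\bE|^\alpha\bpsi)\big|\le c\,|\bE|^{2/p^-}\big(|\bpsi|+|\nabla\bpsi|\big)\qquad\text{for all }\bpsi\in C_0^\infty(\Omega)^m .
\]
The $L^{p^-}$-norm of the right-hand side is at most $c\,\|\bpsi\|_{1,\px,|\bE|^2}$. By density, multiplication by $\eta|\bE|^\alpha$ is bounded from $\HE$ to $W^{1,p^-}_0(\Omega)$. By Rellich's theorem, it is compact as a map into $L^q(\Omega)$.
\end{proof}

\section{A weak stability lemma}\label{sec:stab}

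The hypotheses on the stresses are those of \cite{KR}.

\begin{assumption}\label{ass:SN}
There are a function $\hat p:\R\to(1,\infty)$ and constants $c_0,C_0>0$ such that the following holds for all $\bD,\bD_i\in\R^{d\times d}_\sym$, $\bR,\bR_i\in\R^{d\times d}_\skw$, $\bL,\bL_i\in\R^{m\times d}$ and $\bE\in\R^d$. Here $p=\hat p(|\bE|^2)$, $\bS=\bS(\bD,\bR,\bE)\in\R^{d\times d}$ and $\bN=\bN(\bL,\bE)\in\R^{m\times d}$.
\begin{enumerate}
\item[(i)] The functions $\bS$ and $\bN$ are continuous.
\item[(ii)] They satisfy the growth conditions
\begin{gather*}
|\bS^\sym|\le C_0(1+|\bE|^2)(1+|\bD|^{p-1}),\\
|\bS^\skw|\le C_0|\bE|^2(1+|\bR|^{p-1}),\qquad |\bN|\le C_0|\bE|^2(1+|\bL|^{p-1}).
\end{gather*}
\item[(iii)] They satisfy the coercivity conditions
\begin{gather*}
\bS:\bD\ge c_0(1+|\bE|^2)(|\bD|^p-C_0),\\
\bS:\bR\ge c_0|\bE|^2(|\bR|^p-C_0),\qquad \bN:\bL\ge c_0|\bE|^2(|\bL|^p-C_0).
\end{gather*}
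\item[(iv)] If $(\bD_1,|\bE|\bR_1)\ne(\bD_2,|\bE|\bR_2)$, then
\[
\big(\bS(\bD_1,\bR_1,\bE)-\bS(\bD_2,\bR_2,\bE)\big):(\bD_1-\bD_2+\bR_1-\bR_2)>0 .
\]
If $\bE\neq\mathbf 0$ and $\bL_1\ne\bL_2$, then $(\bN(\bL_1,\bE)-\bN(\bL_2,\bE)):(\bL_1-\bL_2)>0$.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{ass:p}
The shear exponent $p(x):=\hat p(|\bE(x)|^2)$ belongs to $\mathcal P^{\log}(\Omega)$.
\end{assumption}

Assumptions~\ref{ass:E}, \ref{ass:SN} and \ref{ass:p} are in force from now on. We treat the two balance laws as one system for $\bU=(\bv,\w)$. Writing matrices in $\R^{(d+m)\times d}$ in block form $\bxi=(\bM,\bL)$, we define
\begin{align*}
\cG\bU&:=(\nabla\bv+\beps\w,\nabla\w)=\big(\bD\bv+\bR(\bv,\w),\nabla\w\big),\\
\bA(x,\bxi)&:=\big(\bS(\bM^\sym,\bM^\skw,\bE(x)),\,\bN(\bL,\bE(x))\big),\\
w(x,\bxi)&:=|\bM^\sym|^{p(x)}+|\bE(x)|^2\big(|\bM^\skw|^{p(x)}+|\bL|^{p(x)}\big).
\end{align*}
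Note that $|\cG\bU-\nabla\bU|\le c\,|\bU|$. By (i) and (iv), $\bA$ is continuous, and $\bA(x,\cdot)$ is strictly monotone for every $x\in\Omega_0$. As $\bE$ is bounded, we have $|\bE|^{2p'}\le c\,|\bE|^2$. So (ii) and (iii) imply
\begin{align}
|\bA(x,\bxi)|^{p'(x)}&\le c\,\big(1+w(x,\bxi)\big)\le c\,\big(1+|\bxi|^{p(x)}\big),\label{eq:growth}\\
\bA(x,\bxi):\bxi&\ge c_0\,w(x,\bxi)-c .\label{eq:coercive}
\end{align}

We now construct the test functions. Fix a ball $B\subset\subset\Omega_0$ and a function $\tau\in C_0^\infty(B)$ with $\tau\ge0$. Let $\cJ(\bM,\bL):=(\bM-\bM^\top,\bL)$. For $\bF:B\to\R^{(d+m)\times d}$, define
\begin{equation}\label{eq:LK}
\cL\bF:=\Div\big(\tau\,\Delta^{-1}\cJ\bF\big),\qquad \cK\bF:=\cG\cL\bF-\tau\bF .
\end{equation}
The field $\cL\bF$ has compact support in $B$. Its first block is the divergence of a skew-symmetric matrix and hence solenoidal. Thus, by Theorem~\ref{thm:CZ}, the operators
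\begin{equation}\label{eq:bounded}
\cL:L^t(B)\to Y_t(B),\qquad\cK:L^t(B)\to L^t(B),\qquad\cK:L^\px(B)\to L^\px(B)
\end{equation}
are bounded for every $t\in(1,\infty)$.

\begin{lemma}\label{lem:K}
Let $t\in(1,\infty)$. If $\bW^n=(\bu^n,\bpsi^n)\weakto\mathbf 0$ in $W^{1,t}(B)$ and $\Div\bu^n=0$, then $\cK\cG\bW^n\to\mathbf 0$ in $L^t(B)$.
\end{lemma}

\begin{proof}
Put $\bZ^n:=\Delta^{-1}\cJ\nabla\bW^n$ and $\bh^n:=\Div\bZ^n-\bW^n$. Because $\Div\big((\nabla\bu^n)^\top\big)=\nabla\Div\bu^n=\mathbf 0$, we have
\[
\Delta\bh^n=\Div\cJ\nabla\bW^n-\Delta\bW^n=\mathbf 0\qquad\text{in }B .
\]
By Theorem~\ref{thm:CZ}, $\bZ^n\weakto\mathbf 0$ in $W^{2,t}(B)$. Rellich's theorem gives $\bZ^n\to\mathbf 0$ in $W^{1,t}(B)$ and $\bW^n\to\mathbf 0$ in $L^t(B)$. So the harmonic fields $\bh^n$ tend to zero in $L^t(B)$, and therefore in $C^1$ on the support of $\tau$. Consequently,
\[
\cL\nabla\bW^n-\tau\bW^n=\tau\bh^n+\bZ^n\nabla\tau\to\mathbf 0\qquad\text{in }W^{1,t}(B).
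\]
Now write
\[
\cK\cG\bW^n=\cG\big(\cL\nabla\bW^n-\tau\bW^n\big)+\big(\cG(\tau\bW^n)-\tau\nabla\bW^n\big)+\cK\big(\cG\bW^n-\nabla\bW^n\big).
\]
The first term tends to zero in $L^t(B)$ by the previous display. The $L^t$-norms of the other two are at most $c\,\|\bW^n\|_t$.
\end{proof}

\begin{lemma}\label{lem:stab}
Let $B\subset\subset\Omega_0$ be a ball and $s\in[p^+,\infty)$. Let $\bU^n=(\bv^n,\w^n)$ satisfy $\Div\bv^n=0$ and
\[
\bU^n\weakto\bU\ \text{ in }W^{1,\px}(B),\qquad \bA^n:=\bA(\cdot,\cG\bU^n)\weakto\widehat\bA\ \text{ in }L^\qx(B).
\]
Suppose that there are numbers $\delta_n\to0$ with
\begin{equation}\label{eq:hyp}
\big|\langle\bA^n-\widehat\bA,\cG\bPhi\rangle\big|\le\delta_n\|\bPhi\|_{1,s}\qquad\text{for all }\bPhi\in Y_s(B).
\end{equation}
Then $\widehat\bA=\bA(\cdot,\cG\bU)$ a.e.\ in $B$.
\end{lemma}

\begin{proof}
It is enough to prove the identity a.e.\ on $\{\tau>0\}$ for an arbitrary non-negative $\tau\in C_0^\infty(B)$, and we may pass to subsequences freely. Set
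\[
\widetilde\bA:=\bA(\cdot,\cG\bU),\qquad\bF^n:=\cG(\bU^n-\bU),\qquad e^n:=(\bA^n-\widetilde\bA):\bF^n\ge0 .
\]
Then $\widetilde\bA\in L^\qx(B)$ by \eqref{eq:growth}, and $\bF^n\weakto\mathbf 0$ in $L^\px(B)$. In particular,
\begin{equation}\label{eq:cheb}
|\{|\bF^n|>j\}|\le c/j .
\end{equation}
Lemma~\ref{lem:K} shows that $\cK\bF^n\to\mathbf 0$ in $L^{p^-}(B)$. In view of \eqref{eq:bounded}, we may pass to the subsequence provided by Lemma~\ref{lem:trunc}.

The test functions are $\bPhi^{n,j}:=\cL T_j\bF^n\in Y_s(B)$. They satisfy $\|\bPhi^{n,j}\|_{1,s}\le c\,j$ and $\tau T_j\bF^n=\cG\bPhi^{n,j}-\cK T_j\bF^n$. Splitting $\bA^n-\widetilde\bA=(\bA^n-\widehat\bA)+(\widehat\bA-\widetilde\bA)$, we obtain
\begin{equation}\label{eq:key}
\begin{aligned}
I^{n,j}:=\int_{\{|\bF^n|\le j\}}\tau e^n\,dx
&=\langle\bA^n-\widehat\bA,\cG\bPhi^{n,j}\rangle+\langle\widehat\bA-\widetilde\bA,\tau\bF^n\rangle\\
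&\quad-\langle\bA^n-\widehat\bA,\cK T_j\bF^n\rangle-\langle\widehat\bA-\widetilde\bA,\tau\bF^n\chi_{\{|\bF^n|>j\}}\rangle .
\end{aligned}
\end{equation}
For fixed $j$, the first two terms on the right vanish as $n\to\infty$, by \eqref{eq:hyp} and by weak convergence. H\"older's inequality, applied to the other two, gives
\[
\limsup_{n\to\infty}I^{n,j}\le c\limsup_{n\to\infty}\|\cK T_j\bF^n\|_\px+c\sup_{n}\big\|(\widehat\bA-\widetilde\bA)\chi_{\{|\bF^n|>j\}}\big\|_\qx .
\]
As $j\to\infty$, the first summand tends to zero by Lemma~\ref{lem:trunc}. So does the second, by \eqref{eq:cheb}, the integrability of $|\widehat\bA-\widetilde\bA|^{\qx}$ and \eqref{eq:modular}. For every $\lambda>0$, we have
\[
|\{\tau e^n>\lambda\}|\le I^{n,j}/\lambda+c/j .
\]
Hence $\tau e^n\to0$ in measure and, along a further subsequence, almost everywhere.

The rest is the usual consequence of strict monotonicity (cf.~\cite{DM}). Fix a point $x$ with $e^n(x)\to0$, and put $\bxi:=\cG\bU(x)$. For $\gamma>0$, the number
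\[
\kappa:=\min_{|\bzeta|=\gamma}\big(\bA(x,\bxi+\bzeta)-\bA(x,\bxi)\big):\bzeta
\]
is positive. If $|\bF^n(x)|\ge\gamma$, then $\bF^n(x)=\theta\bzeta$ with $|\bzeta|=\gamma$ and $\theta\ge1$, and monotonicity along this ray gives $e^n(x)\ge\theta\kappa\ge\kappa$. This can happen for only finitely many $n$, so $\bF^n(x)\to\mathbf 0$.

It follows that $\bA^n\to\widetilde\bA$ a.e.\ on $\{\tau>0\}$. Since $(\bA^n)$ is bounded in $L^{(p^+)'}(B)$, Vitali's theorem gives convergence in $L^1(\{\tau>0\})$. Thus $\widehat\bA=\widetilde\bA$ a.e.\ on this set.
\end{proof}

\section{Existence theorem}\label{sec:main}

\begin{theorem}[Kaltenbach--R\r{u}\v{z}i\v{c}ka \cite{KR}]\label{thm:main}
Let $\Omega\subseteq\R^d$, $d\ge2$, be a bounded domain. Suppose that Assumptions~\ref{ass:E}, \ref{ass:SN} and \ref{ass:p} hold and that $p^->\frac{2d}{d+2}$. Given $\ff\in(W^{1,\px}_0(\Omega))^*$ and $\bell\in(\HE)^*$, there are $\bv\in V_\px(\Omega)$ and $\w\in\HE$ such that
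\begin{equation}\label{eq:weak}
\begin{aligned}
&\big\langle\bS(\bD\bv,\bR(\bv,\w),\bE)-\bv\otimes\bv,\,\bD\bphi+\bR(\bphi,\bpsi)\big\rangle\\
&\qquad+\big\langle\bN(\nabla\w,\bE)-\w\otimes\bv,\,\nabla\bpsi\big\rangle=\langle\ff,\bphi\rangle+\langle\bell,\bpsi\rangle
\end{aligned}
\end{equation}
for all $\bphi\in C_0^1(\Omega)^d$ with $\Div\bphi=0$ and all $\bpsi\in C_0^1(\Omega)^m$ satisfying
\begin{equation}\label{eq:test}
|\bE|^{-\alpha}\nabla\bpsi\in L^{\frac q{q-2}}(\Omega)\qquad\text{for some }\alpha\ge1+\tfrac2{p^-}\text{ and }q\in\big(2,(p^-)^*\big).
\end{equation}
Moreover, with the dual norms of $\ff$ and $\bell$,
\begin{equation}\label{eq:estimate}
\|\bv\|_{1,\px}+\|\w\|_{1,\px,|\bE|^2}\le c\,\big(1+\|\ff\|+\|\bell\|\big)^{\frac1{p^--1}},
\end{equation}
where $c$ depends only on $\Omega$, $p$, $\beps$, $\|\bE\|_\infty$, $c_0$ and $C_0$.
\end{theorem}

\begin{remark}
\begin{enumerate}
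\item[(i)] This is the variable exponent theorem of \cite[Sec.~6]{KR}. The constant exponent theorem of \cite[Sec.~5]{KR} is the case of constant $\hat p$.
\item[(ii)] In \cite{KR}, condition \eqref{eq:test} is written as $\nabla\bpsi\in L^{\frac q{q-2}}(\Omega;|\bE|^{-\frac{\alpha q}{q-2}})$, and the range of $\alpha$ is given in the proof. The condition is meaningful for $q>2$. The endpoint $q=2$, read as an $L^\infty$ condition, is contained in \eqref{eq:test}.
\item[(iii)] Estimate \eqref{eq:estimate} is an explicit form of the a-priori bound in \cite{KR}. For constant $p$, that bound is displayed as linear in the data, with an unspecified constant. It follows from \eqref{eq:estimate}, with a constant independent of $\ff$ and $\bell$ if $p\ge2$, and depending on a bound for their norms if $p<2$. The constant obtained in the proof in \cite{KR} also depends on these norms.
\end{enumerate}
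\end{remark}

\begin{proof}
Let $X:=V_\px(\Omega)\times\HE$. Define $\bb\in X^*$ by $\langle\bb,\bPhi\rangle:=\langle\ff,\bphi\rangle+\langle\bell,\bpsi\rangle$ for $\bPhi=(\bphi,\bpsi)$. Since $\bv\otimes\bv$ is symmetric, \eqref{eq:weak} is the same as
\begin{equation}\label{eq:weak2}
\langle\bA(\cdot,\cG\bU),\cG\bPhi\rangle-\langle\bU\otimes\bv,\nabla\bPhi\rangle=\langle\bb,\bPhi\rangle,\qquad\bU=(\bv,\w).
\end{equation}
The condition $p^->\frac{2d}{d+2}$ means that $(p^-)^*>2$. We can therefore fix $s>\max\{d,p^+\}$ with $2s'<(p^-)^*$. Then $Y:=Y_s(\Omega)$ embeds continuously into $X$.

\smallskip
\textbf{1. Approximate solutions and a-priori estimates.}
For $n\in\mathbb N$, we seek $\bU^n=(\bv^n,\w^n)\in Y$ such that, for all $\bPhi\in Y$,
\begin{equation}\label{eq:approx}
\langle\bA(\cdot,\cG\bU^n),\cG\bPhi\rangle+\tfrac1n\langle|\nabla\bU^n|^{s-2}\nabla\bU^n,\nabla\bPhi\rangle-\langle\bU^n\otimes\bv^n,\nabla\bPhi\rangle=\langle\bb,\bPhi\rangle .
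\end{equation}
By \eqref{eq:growth} and $s>p^+$, the first two terms define a bounded, continuous, monotone operator $Y\to Y^*$. The third maps weakly convergent sequences to strongly convergent ones, as $Y$ embeds compactly into $L^\infty(\Omega)$. Furthermore, every $\bU=(\bv,\w)\in Y$ satisfies
\[
\langle\bU\otimes\bv,\nabla\bU\rangle=\tfrac12\int_\Omega\bv\cdot\nabla|\bU|^2\,dx=0 .
\]
Together with \eqref{eq:coercive}, this shows that the sum of the three operators is coercive. Theorem~\ref{thm:brezis} yields $\bU^n$.

Let $\cE(\bU):=\int_\Omega w(x,\cG\bU)\,dx$. By \eqref{eq:modular}, each of the norms $\|\bD\bv\|_\px$, $\|\bR(\bv,\w)\|_{\px,|\bE|^2}$ and $\|\nabla\w\|_{\px,|\bE|^2}$ is at most $(1+\cE(\bU))^{1/p^-}$. Using \eqref{eq:korn}, the inequality $|\w|\le c\,(|\bR(\bv,\w)|+|\nabla\bv|)$ and the boundedness of $\bE$, we infer that
\begin{equation}\label{eq:Xnorm}
\|\bU\|_X\le c\,\big(1+\cE(\bU)\big)^{1/p^-}.
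\end{equation}
The choice $\bPhi=\bU^n$ in \eqref{eq:approx} gives
\[
c_0\,\cE(\bU^n)+\tfrac1n\|\nabla\bU^n\|_s^s\le c+\|\bb\|_{X^*}\|\bU^n\|_X .
\]
By \eqref{eq:Xnorm} and Young's inequality,
\begin{equation}\label{eq:apriori}
\|\bU^n\|_X^{p^-}+\cE(\bU^n)+\tfrac1n\|\nabla\bU^n\|_s^s\le c\,\big(1+\|\bb\|_{X^*}\big)^{(p^-)'} .
\end{equation}

\smallskip
\textbf{2. Convergent subsequences.}
By \eqref{eq:apriori} and \eqref{eq:growth}, the stresses $\bA^n:=\bA(\cdot,\cG\bU^n)$ are bounded in the unweighted space $L^\qx(\Omega)$. For a subsequence, we thus have
\begin{equation}\label{eq:weakconv}
\bU^n\weakto\bU=(\bv,\w)\ \text{ in }X,\qquad\bA^n\weakto\widehat\bA\ \text{ in }L^\qx(\Omega).
\end{equation}
Weak lower semicontinuity of the norm turns \eqref{eq:apriori} into \eqref{eq:estimate}. Rellich's theorem and Lemma~\ref{lem:compact} give, for all $1\le q<(p^-)^*$ and $\alpha\ge1+\frac2{p^-}$,
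\begin{equation}\label{eq:strong}
\bv^n\to\bv\ \text{ in }L^q(\Omega),\qquad|\bE|^\alpha\w^n\to|\bE|^\alpha\w\ \text{ in }L^q_{\mathrm{loc}}(\Omega).
\end{equation}
The regularizing term disappears, since \eqref{eq:apriori} implies
\begin{equation}\label{eq:reg}
\big\|\tfrac1n|\nabla\bU^n|^{s-2}\nabla\bU^n\big\|_{s'}=\tfrac1n\|\nabla\bU^n\|_s^{s-1}\le c\,n^{-1/s}.
\end{equation}

\smallskip
\textbf{3. Identification of $\widehat\bA$.}
Let $B\subset\subset\Omega_0$ be a ball. Then $\bU^n\weakto\bU$ in $W^{1,\px}(B)$. As $|\bE|$ is bounded below on $B$, \eqref{eq:strong} with $q=2s'$ and \eqref{eq:reg} show that
\[
\bH^n:=\bU^n\otimes\bv^n-\tfrac1n|\nabla\bU^n|^{s-2}\nabla\bU^n\to\bU\otimes\bv\qquad\text{in }L^{s'}(B).
\]
For $\bPhi\in Y_s(B)$, extended by zero, \eqref{eq:approx} reads $\langle\bA^n,\cG\bPhi\rangle=\langle\bH^n,\nabla\bPhi\rangle+\langle\bb,\bPhi\rangle$. Subtracting from this equation its limit as $n\to\infty$, we find
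\[
\langle\bA^n-\widehat\bA,\cG\bPhi\rangle=\langle\bH^n-\bU\otimes\bv,\nabla\bPhi\rangle .
\]
So \eqref{eq:hyp} holds with $\delta_n:=\|\bH^n-\bU\otimes\bv\|_{L^{s'}(B)}$, and Lemma~\ref{lem:stab} yields $\widehat\bA=\bA(\cdot,\cG\bU)$ a.e.\ in $B$. Countably many such balls cover $\Omega_0$, and $|\Omega\setminus\Omega_0|=0$. The identity therefore holds a.e.\ in $\Omega$.

\smallskip
\textbf{4. Passage to the limit.}
Let $\bPhi=(\bphi,\bpsi)$ be as in the theorem, with $\alpha$ and $q$ from \eqref{eq:test}. Then $\bPhi\in Y$, so \eqref{eq:approx} applies. Its first term converges to $\langle\bA(\cdot,\cG\bU),\cG\bPhi\rangle$ by \eqref{eq:weakconv} and Step~3. Its second term tends to zero by \eqref{eq:reg}. The convective term is
\[
\langle\bU^n\otimes\bv^n,\nabla\bPhi\rangle=\langle\bv^n\otimes\bv^n,\nabla\bphi\rangle+\big\langle|\bE|^\alpha\w^n\otimes\bv^n,|\bE|^{-\alpha}\nabla\bpsi\big\rangle .
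\]
By \eqref{eq:strong}, both tensor products on the right converge in $L^{q/2}$ on the support of $\bPhi$. The exponent conjugate to $\frac q2$ is $\frac q{q-2}$, so the right-hand side converges to $\langle\bU\otimes\bv,\nabla\bPhi\rangle$ by \eqref{eq:test}. This proves \eqref{eq:weak2} and completes the proof.
\end{proof}

\end{document}
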